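\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,algoruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Online Virtual Machine Allocation\\ with Multiple Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A virtual machine (VM) consumes several resources of its host at once, such as cores, memory and bandwidth. Placing VMs online so that the hosts are active for as little time as possible is the dynamic \emph{vector} bin packing problem. We study its clairvoyant version, in which a VM declares its lifetime when it arrives. Let $d$ be the number of resources and $\mu$ the ratio of the longest lifetime to the shortest. For $d=1$ the best competitive ratio is $\Theta(\sqrt{\log\mu})$. For general $d$ it was known only to lie between $\Omega(\sqrt{\log\mu}+d/\log^2 d)$ and $O(d\sqrt{\log\mu})$.

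We show that the optimal ratio is $\Theta(\sqrt{d\log\mu})$ whenever $\log\mu\ge d\log^2(2d)$, and we determine it within a factor $O(\log^2 d)$ otherwise. When each demand is an $O(1/\log d)$ fraction of a host, we determine it for all $d$ and $\mu$: it is $\Theta(\min\{\sqrt{d\log\mu},\ \log\mu/\log\log\mu\})$. We also find the exact benefit, up to constants, of predicting the average number of hosts in that case. Our algorithms are deterministic, and our lower bounds hold for randomized algorithms.
\end{abstract}

\section{Introduction}

A cloud scheduler must put each arriving VM on a physical machine, where it stays until it terminates. A machine costs money for as long as it hosts at least one VM. Bad placements therefore hurt in two ways. Machines run partly empty, and a single long-lived VM can keep an otherwise idle machine running. Minimizing the total active time of the machines is known as MinUsageTime dynamic bin packing \cite{LTC14}.

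With a single resource, the power of a scheduler that knows lifetimes is well understood. Azar and Vainstein \cite{AV17} proved that the optimal competitive ratio is $\Theta(\sqrt{\log\mu})$. Buchbinder, Fairstein, Mellou, Menache and Naor \cite{BFMMN20} then showed that this loss is additive in nature. If the average load is $v$ and is known in advance, then $O(v+\sqrt{v\log\mu})$ machines suffice on average.

Real machines have several resources, and a VM fits only if it fits in each of them. Murhekar, Arbour, Mai and Rao \cite{MAMR23} studied this vector problem for schedulers that do not know lifetimes. For clairvoyant schedulers, the best bound we know of is the ratio $O(d\sqrt{\log\mu})$ of Lee and Tang \cite{LT26}. The known lower bounds are inherited from two special cases: $\Omega(\sqrt{\log\mu})$ from one resource \cite{AV17}, and $\Omega(d/\log^2 d)$ from inputs in which all VMs have the same interval \cite{ACKS13,BCEL21}. This leaves open how the two difficulties combine. The ratio could be their product, their sum, or something in between.

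We show that it is in between. The starting point is the additive view of \cite{BFMMN20}. Treating a vector as a scalar inflates the load by a factor of at most $d$, and in their bound the load sits under the square root.

\subsection{Our Results}

Logarithms are to base $2$, and we assume $\mu\ge16$. Let $\OPT$ be the optimal cost and $T$ the total time during which some VM is active, so $\OPT/T$ is the average number of machines in an optimal solution. We allow the scheduler one prediction: a number $a\ge1$ with the promise that $\OPT/T\ge a$. The value $a=1$ is always valid, and gives the standard problem without predictions. We call the demands \emph{small} if no VM needs more than a $1/(12\ln(2d))$ fraction of any resource.

\subsubsection{Online Algorithms}

\begin{thm}\label{thm:upper}
There are deterministic {\bf online} algorithms with the following competitive ratios.
\begin{center}
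{\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c}
& {\rm Arbitrary demands} & {\rm Small demands}\\ \hline
{\rm No prediction} & $O\big(d+\sqrt{d\log\mu}\big)$ & $O\big(\min\big\{\frac{\log\mu}{\log\log\mu},\sqrt{d\log\mu}\big\}\big)$\\
{\rm Prediction $a$} & $O\Big(d+\sqrt{\frac{d\log\mu}{a}}\Big)$ & $O\Big(\min\Big\{\frac{\log\mu}{\log\log\mu},\,d+\sqrt{\frac{d\log\mu}{a}}\Big\}\Big)$\\ \hline
{\rm Previous result} & \multicolumn{2}{c}{$O(d\sqrt{\log\mu})$~~{\rm\cite{LT26}}}
\end{tabular}}
\end{center}
\end{thm}

The algorithm for arbitrary demands does not need to know $\mu$. The algorithm for small demands is given $\mu$. Its ratio is $o(\log\mu)$ however many resources there are.

\subsubsection{Lower Bounds}

\begin{thm}\label{thm:lower}
For all $d\ge1$, $\mu\ge16$, $a\ge1$ and $\beta>0$, every randomized online algorithm has competitive ratio
\[
\Omega\left(\min\left\{\frac{\log\mu}{\log\log\mu},\ d+\sqrt{\frac{d\log\mu}{a}}\right\}\right)
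\]
on inputs with $\OPT/T\ge a$. This holds against an oblivious adversary, even if $\mu$ and $a$ are known and each VM requests at most $\beta$ of a single resource.
\end{thm}

So the right column of Theorem~\ref{thm:upper} is optimal for all values of the parameters. For the standard problem we obtain the following.

\begin{corollary}\label{cor:main}
Without predictions, the optimal deterministic and randomized competitive ratios are
\begin{itemize}
\item $\Theta(\sqrt{d\log\mu})$ for arbitrary demands, whenever $\log\mu\ge d\log^2(2d)$;
\item $\Theta(\min\{\sqrt{d\log\mu},\ \log\mu/\log\log\mu\})$ for small demands, for all $d$ and $\mu$.
\end{itemize}
\end{corollary}

One range is not fully settled here, namely arbitrary demands with $\log\mu<d\log^2(2d)$. There our upper bound is within a factor $O(\log^2 d)$ of optimal. That range contains static online vector bin packing, whose published bounds differ by the same factor.

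The theorems also show that scale alone does not make the problem easy. With one resource, the ratio is constant once $a\ge\log\mu$ \cite{BFMMN20}. With small vectors and no departures, it is constant as well \cite{ACFR16}. With both vectors and departures it remains $\Omega(\min\{d,\log\mu/\log\log\mu\})$, however large the system and however tiny the VMs.

\subsection{Techniques}

\paragraph{Where does $\sqrt d$ come from?}
The algorithms of \cite{AV17,BFMMN20} sort VMs into classes by lifetime. A class gets machines of its own only when its load passes a threshold, and lighter classes share machines. The key idea we take from \cite{BFMMN20} is that the thresholds should grow with the square root of the expected load. We measure a VM by its largest coordinate, as is customary. An input that fits on $a$ machines can then have load $da$, so we use the thresholds for load $da$. Given this idea the proof is short (Section~\ref{sec:threshold}).

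\paragraph{How can the ratio be independent of $d$?}
Ren and Tang \cite{RT16} obtained the ratio $O(\log\mu/\log\log\mu)$ for one resource by using wide classes, in which lifetimes differ by a factor $B=(\log\mu)^{\Theta(1)}$. Their analysis adds up the loads of the classes. This fails for vectors, since different classes can use different resources. We instead pay for the \emph{peak} load of a wide class throughout a long window, although the peak may last for only a $1/B$ fraction of it. The main point is that such brief peaks, at many time scales, cannot all hide in a small set of times. We prove this by a stopping-time argument of the kind used for Carleson packing conditions in harmonic analysis (Section~\ref{sec:small}).

\paragraph{Why can no algorithm do better?}
The adversaries of \cite{AV17,BFMMN20} release bursts of VMs with doubling lifetimes, and watch the algorithm to decide when to stop. We stop each burst at a random length and put it on a random resource. Each burst by itself overflows the machines that the algorithm has open. Offline, bursts on different resources can share machines. To exploit this we use the covers of \cite{BFMMN20}, which bound the number of machines at every point of time and can therefore be superimposed (Section~\ref{sec:lower}).

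\subsection{Related Work}

The usage-time objective for online packing goes back to Li, Tang and Cai \cite{LTC14}, and its clairvoyant version to Ren and Tang \cite{RT16}. Without knowledge of lifetimes, First-Fit on vectors has ratio $\Theta(\mu d)$ \cite{MAMR23}. Lee and Tang \cite{LT26} analyze and compare many algorithms for the vector problem, including hybrid algorithms in the style of \cite{AV17}. Offline, with one resource and equal demands, a factor $2$ was obtained in \cite{AB03,KR05}.

For static online vector bin packing, First-Fit has ratio $O(d)$ \cite{GGJY76}, and the ratio of every randomized algorithm is $\Omega(d/\log^2d)$ \cite{BCEL21}; see also \cite{ACKS13}. Azar, Cohen, Fiat and Roytman \cite{ACFR16} showed that sufficiently small vectors admit a ratio close to $e$. Azar, Das and Sun \cite{ADS26} recently showed that small vectors also allow constant ratios in a scheduling problem where the algorithm chooses start times. By Theorem~\ref{thm:lower}, the usage-time problem behaves differently.

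\vspace{8pt}
\noindent\textbf{Organization.} Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:threshold} and~\ref{sec:small} give the algorithms for arbitrary and for small demands. Section~\ref{sec:lower} proves the lower bound and Corollary~\ref{cor:main}. Appendix~\ref{app:static} contains the basic packing routines.

\section{Model and Preliminaries}\label{sec:pre}

A VM is an interval $I=[s_I,e_I)$ with a nonzero \emph{demand} $w_I\in[0,1]^d$. Its \emph{length} is $|I|=e_I-s_I$, and its \emph{size} is $\sigma_I=\|w_I\|_\infty$. Any two lengths differ by a factor of at most $\mu$. The VM is \emph{active} at the times in $I$.

VMs are presented one at a time in order of their start times, with ties ordered by the adversary. The algorithm sees $I$ and $w_I$, and must assign the VM to a machine for good before it sees the next one. At every time, the demands of the active VMs on a machine must sum to at most $1$ in every resource. A machine is active when one of its VMs is. The \emph{cost} is the sum of the active times of all machines. An algorithm is $c$-competitive if its expected cost is at most $c\cdot\OPT$ on every input.

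Let $v_r(t)$ be the total demand for resource $r$ of the VMs active at time $t$, and let $h(t)=\max_r v_r(t)$. Put $H(t)=\max\{1,h(t)\}$ if some VM is active at $t$, and $H(t)=0$ otherwise.

\begin{obs}\label{obs:lb}
$\int H(t)\,dt\le\OPT$ and $\sum_I\sigma_I|I|\le d\cdot\OPT$.
\end{obs}

\begin{proof}
Every solution has at least $H(t)$ active machines at time $t$. Since $\sigma_I\le\sum_r w_{I,r}$, we also have $\sum_I\sigma_I|I|\le\sum_r\int v_r(t)\,dt\le d\int H(t)\,dt$.
\end{proof}

The next lemma plays the role of the intersecting-intervals lemma of \cite{BFMMN20}. It shows that a high load must persist for a while.

\begin{lemma}[Persistent load]\label{lem:persist}
Let $S=[x,x+\ell)$. Consider VMs of length at least $3\ell$ that all intersect $S$, with total demand $L$ for resource $r$. Then one of $[x-\ell,x)$ and $[x+\ell,x+2\ell)$ is contained in VMs whose total demand for $r$ is at least $L/2$.
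\end{lemma}

\begin{proof}
Each of the VMs has $s_I<x+\ell$ and $e_I>x$. By its length, it also has $s_I\le x-\ell$ or $e_I\ge x+2\ell$. In the first case it contains the first interval, and in the second case it contains the second.
\end{proof}

\section{Online Algorithm for Arbitrary Demands}\label{sec:threshold}

In this section we work only with sizes. VMs of total size at most $1$ clearly fit on one machine.

A VM of size greater than $\frac12$ gets its own machine. The others are divided as follows. For each $P=2^i$ with $i\in\mathbb Z$, the VMs with length in $[P,2P)$ form a \emph{class}. The VMs of this class that start in $[uP,(u+1)P)$, for an integer $u$, form a \emph{group}. They are all contained in $[uP,(u+3)P)$.

We number the nonempty classes $1,\dots,\kappa$ in order of first appearance, so $\kappa\le\log\mu+2$. The threshold of class $j$ is
\[
q_j=\sqrt{da/j}.
\]

\begin{algorithm}[h]
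\DontPrintSemicolon
Upon arrival of a VM $I$:\;
\uIf{$\sigma_I>\frac12$}{Give $I$ a machine of its own.}
\uElseIf{$I$ is in class $j$, and its group so far, including $I$, has total size at most $q_j$}{Put $I$ on the first \emph{shared} machine whose active VMs have total size at most $1-\sigma_I$.}
\Else{Put $I$ on a machine \emph{reserved} for its group, using First-Fit on sizes and ignoring departures.}
\caption{Threshold Algorithm (prediction $a$)}\label{alg:threshold}
\end{algorithm}

\begin{thm}\label{thm:threshold}
If $\OPT/T\ge a$, then the cost of Algorithm~\ref{alg:threshold} is at most
\[
\Big(6d+1+15\sqrt{d\kappa/a}\Big)\cdot\OPT .
\]
\end{thm}

\begin{proof}
We bound the two parts of the cost separately.

{\bf Shared machines.} At any time, at most three groups of each class have active VMs. A group of class $j$ sends total size at most $q_j$ to the shared machines. Their total active size is therefore always at most
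\[
Q=3\sum_{j=1}^{\kappa}q_j\le6\sqrt{da\kappa}.
\]
By Lemma~\ref{lem:ff}(2), at most $2Q+1$ shared machines are ever used. Since $T\le\OPT/a$, they cost at most
\[
(2Q+1)\,T\le\big(12\sqrt{d\kappa/a}+1\big)\OPT .
\]

{\bf Other machines.} Suppose a group $G$ with lengths in $[P,2P)$ has a reserved machine. Then its total size $S_G$ exceeds its threshold, which is at least $q_\kappa$. By Lemma~\ref{lem:ff}(1), it has at most $2S_G+1\le(2+1/q_\kappa)S_G$ reserved machines. Each is active for at most $3P$ time, so together they cost at most
\[
(6+3/q_\kappa)\,S_GP\le(6+3/q_\kappa)\sum_{I\in G}\sigma_I|I| .
\]
A VM with $\sigma_I>\frac12$ costs $|I|\le2\sigma_I|I|$. By Observation~\ref{obs:lb}, all machines that are not shared cost at most
\[
(6+3/q_\kappa)\,d\cdot\OPT=\big(6d+3\sqrt{d\kappa/a}\big)\OPT .
\]
Adding the two bounds gives the theorem.
\end{proof}

\section{Online Algorithm for Small Demands}\label{sec:small}

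We now remove the dependence on $d$ when demands are small.

\begin{thm}\label{thm:band}
Let $B\ge2$ be a power of two, and suppose that $\sigma_I\le1/(4\ln(8Bd))$ for all $I$. Then Algorithm~\ref{alg:band} is $O(B+\log\mu/\log B)$-competitive.
\end{thm}

\subsection{The Band Algorithm}

For each $P=B^b$ with $b\in\mathbb Z$, the VMs with length in $[P,BP)$ form a \emph{band}. Let $M\le\log\mu/\log B+2$ be the number of nonempty bands. In this section, a \emph{group} is a nonempty set consisting of all VMs of one band that start in $[uBP,(u+1)BP)$, for an integer $u$. These VMs are contained in $[uBP,(u+2)BP)$, which we call the \emph{range} of the group.

Cut the range into $8B$ \emph{slots} of length $P/4$. Every slot is a dyadic interval, so two slots, of any bands, are either nested or disjoint.

We view a group as a static instance with $D=8Bd$ coordinates, one for each pair of a resource $r$ and a slot $S$. The vector of VM $I$ has entry $w_{I,r}$ in coordinate $(r,S)$ if $I$ intersects $S$, and $0$ otherwise. If these vectors fit in one bin, then the VMs fit on one machine at all times.

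\begin{algorithm}[h]
\DontPrintSemicolon
Keep a separate copy of the static algorithm of Lemma~\ref{lem:static} for each group. Each of its bins is a machine.\;
Upon arrival of a VM $I$, form its vector of dimension $8Bd$ and pass it to the copy of its group.\;
\caption{Band Algorithm (parameter $B$)}\label{alg:band}
\end{algorithm}

Let $L_G$ be the largest coordinate of the sum of the vectors of group $G$, and put $\Lambda_G=\max\{1,L_G\}$.

\begin{lemma}\label{lem:group}
Every group $G$ has a slot $J_G$ such that:
\begin{enumerate}
\item $H(t)\ge\Lambda_G/2$ for all $t\in J_G$.
\item The machines of $G$ cost at most $384B\Lambda_G|J_G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(r,S)$ be a coordinate that attains $L_G>0$. The VMs of $G$ have length at least $4|S|$. By Lemma~\ref{lem:persist}, an interval $J_G$ of length $|S|$ adjacent to $S$ is contained in VMs of $G$ with total demand at least $L_G/2$ for $r$. It lies in the range of $G$, so it is a slot. On $J_G$ we have both $H\ge L_G/2$ and $H\ge1$, which gives (1).

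By Lemma~\ref{lem:static}, the group uses at most $48\Lambda_G$ machines. Each is active only within the range, which has length $8B|J_G|$. This gives (2).
\end{proof}

\subsection{Peaks at Different Scales}

A time can lie in slots $J_G$ from all $M$ bands. Charging each band to $\OPT$ separately would thus give only the ratio $O(BM)$. The next lemma shows that the average overlap is much smaller than $M$.

\begin{lemma}\label{lem:packing}
For every set $\mathcal G$ of groups,
\[
\sum_{G\in\mathcal G}|J_G|\le\Big(6+\frac{M}{4B}\Big)\Big|\bigcup_{G\in\mathcal G}J_G\Big| .
\]
\end{lemma}

\begin{proof}
The distinct inclusion-maximal intervals among the $J_G$, $G\in\mathcal G$, partition the union. Let $J$ be one of them, and let $P=4|J|$. It suffices to bound the total length of the $J_G$ contained in $J$ by $(6+M/(4B))|J|$.

Such a $J_G$ belongs to a band with lengths in $[P',BP')$ for some $P'\le P$, and the range of $G$ intersects $J$. The ranges of this band have length $2BP'$ and start at distinct multiples of $BP'$. So at most $|J|/(BP')+3$ of them intersect $J$. Each contributes one slot of length $P'/4$, and the band contributes at most
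\[
\frac{|J|}{4B}+\frac{3P'}{4}.
\]
There are at most $M$ bands. Their values $P'$ are distinct powers of $B$ not exceeding $P$, so they sum to at most $2P=8|J|$. The total is at most $M|J|/(4B)+6|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Fix $\lambda>0$. If $\Lambda_G>\lambda$, then $H>\lambda/2$ on $J_G$ by Lemma~\ref{lem:group}(1). We apply Lemma~\ref{lem:packing} to the set of these groups and integrate over $\lambda$:
\begin{align*}
\sum_G\Lambda_G|J_G|&=\int_0^\infty\sum_{G:\,\Lambda_G>\lambda}|J_G|\,d\lambda\\
&\le\Big(6+\frac M{4B}\Big)\int_0^\infty\big|\{t:H(t)>\lambda/2\}\big|\,d\lambda
=\Big(12+\frac M{2B}\Big)\int H(t)\,dt .
\end{align*}
By Lemma~\ref{lem:group}(2) and Observation~\ref{obs:lb}, the cost is at most $384\,(12B+M/2)\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The left column is Theorem~\ref{thm:threshold}. For the right column, write $K=\log\mu\ge4$.

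{\bf Case 1, $K>d^2$:} Run Algorithm~\ref{alg:threshold}. Here $d+\sqrt{dK/a}\le2K^{3/4}=O(K/\log K)$, so its ratio is within a constant of the claimed minimum.

{\bf Case 2, $K\le d^2$:} Let $B$ be the largest power of two with $B\le\sqrt K$. Then $2\le B\le d$ and $\log B\ge\frac14\log K$. Since $8Bd\le(2d)^3$, small demands satisfy the assumption of Theorem~\ref{thm:band}. Algorithm~\ref{alg:band} therefore has ratio $O(K/\log K)$. Run whichever of the two algorithms has the better guarantee.

For $a=1$ the term $d$ can be dropped from the minimum. Indeed, either $d\le\sqrt{dK}$, or $d>K$ and the minimum is $K/\log K$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We give a distribution of inputs on which every deterministic algorithm is expensive in expectation, while the optimum is cheap.

\subsection{The Random Instance}

In this section let $K=\lfloor\log\mu\rfloor\ge4$, and define
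\[
R=\min\Big\{\frac K{\log K},\ \max\big\{d,\sqrt{dK/a}\big\}\Big\}.
\]
Up to a constant factor, $R$ is the bound in Theorem~\ref{thm:lower}. We may assume $d\le K$, since otherwise we can use only $K$ of the resources without changing $R$. Set
\[
m=\frac{aR}{K},\qquad p=\min\{1,m\},\qquad n=2^K .
\]
These parameters satisfy
\begin{equation}\label{eq:params}
m\ln d\le a,\qquad \frac{mpK}{d}\le a,\qquad p\cdot\max\{1,m/2\}\ge\frac m2 .
\end{equation}
The first inequality follows from $R\le K/\log K$ and $d\le K$. The second is equivalent to $pR\le d$. This is clear if $R\le d$; otherwise $R\le\sqrt{dK/a}$, and $pR\le mR=aR^2/K\le d$. The third is immediate from the definition of $p$.

Choose $\delta\le\min\{\beta,\frac14\}$ such that $m/\delta$ is a positive integer. Each VM requests $\delta$ of one resource and nothing else. The input has two parts.
\begin{itemize}
\item {\bf Background.} First come $\lceil a/\delta\rceil$ VMs with interval $[0,2n)$, on resource $1$.
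\item {\bf Bursts.} For each time $s=0,\dots,n-1$, draw a uniform resource $r_s$ and a number $N_s\in\{0,\dots,K\}$ with $\Pr[N_s\ge i]=p2^{-i}$ for $1\le i\le K$. All draws are independent. At time $s$, present blocks $i=1,\dots,N_s$ in this order. Block $i$ consists of $m/\delta$ VMs with interval $[s,s+2^i)$, on resource $r_s$.
\end{itemize}
All lengths lie in $[2,2^{K+1}]$, so they differ by a factor of at most $\mu$. All VMs are contained in $[0,2n)$. Because of the background, every outcome has $T=2n$ and $\OPT/T\ge a$.

\subsection{The Cost of an Online Algorithm}

\begin{lemma}\label{lem:online}
The cost $\ALG$ of any deterministic online algorithm satisfies $\E[\ALG]\ge aRn/6$.
\end{lemma}

\begin{proof}
Call a machine \emph{old} at time $s$ if it holds a VM that is active at $s$ and was presented before burst $s$. Let $z_s$ be the number of old machines. All endpoints are integers, so these machines are active throughout $[s,s+1)$. Hence
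\begin{equation}\label{eq:old}
\sum_{s=0}^{n-1}z_s\le\ALG .
\end{equation}

Condition on the input before burst $s$, and on $r_s$. Consider how the algorithm would place a full burst of $K$ blocks. Since it is online, it places blocks $1,\dots,N_s$ in exactly this way, whatever the value of $N_s$.

Call block $i$ \emph{cheap} if at least half of its demand goes to old machines. All VMs of the burst are active at time $s$ and use the same resource. The old machines can take total demand at most $z_s$ from them, so at most $2z_s/m$ blocks are cheap.

A block $i$ that is not cheap puts demand more than $m/2$ on machines that are not old. It therefore uses at least $\max\{1,m/2\}$ such machines. Before block $i$, none of them has a VM that ends after $s+2^{i-1}$. So the block increases the total active time of each by at least $2^{i-1}$. It is presented with probability $p2^{-i}$. By \eqref{eq:params}, the expected increase in cost due to this block is at least
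\[
p2^{-i}\cdot2^{i-1}\cdot\max\{1,m/2\}\ge m/4 .
\]

The expected increase due to burst $s$ is thus at least $(K-2z_s/m)\cdot m/4=Km/4-z_s/2$. Summing over $s$ and using \eqref{eq:old} gives
\[
\E[\ALG]\ge\frac{nKm}4-\frac{\E[\ALG]}2 .
\]
Hence $\E[\ALG]\ge nKm/6=aRn/6$.
\end{proof}

\subsection{The Cost of an Optimal Solution}

We first pack the instance offline, with a guarantee at every point of time. For one resource this is a version of the Covering Algorithm of \cite{BFMMN20}.

\begin{lemma}\label{l:cover}
For every outcome, $\OPT\le\int_0^{2n}(4h(t)+1)\,dt$.
\end{lemma}

\begin{proof}
For each resource, partition its VMs into covers $C_1,C_2,\dots$ as follows. The cover $C_j$ is an inclusion-minimal subset of the remaining VMs that has the same union as all the remaining VMs.

Among three intervals with a common point, one lies in the union of the other two. By minimality, at most two VMs of a cover are active at once. Moreover, if $C_j$ has an active VM at time $t$, then so does each of $C_1,\dots,C_{j-1}$.

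Let $\gamma=\lfloor1/(2\delta)\rfloor\ge1/(4\delta)$. Machine $y$ receives the covers $C_{(y-1)\gamma+1},\dots,C_{y\gamma}$ of \emph{every} resource. Its load in each resource is at most $2\gamma\delta\le1$. If it is active at time $t$, then some resource has more than $(y-1)\gamma$ active VMs, so $h(t)>(y-1)/4$. Thus at most $4h(t)+1$ machines are active at $t$.
\end{proof}

\begin{lemma}\label{lem:load}
For every time $t$, $\E[h(t)]\le10a$.
\end{lemma}

\begin{proof}
For a burst $s\le t$, let $i_s$ be the least $i\ge1$ with $s+2^i>t$. Only bursts with $i_s\le K$ can be active at $t$, and we consider only these. At most $2^i$ bursts have $i_s=i$, so $\sum_s2^{-i_s}\le K$.

Let $X_s$ be the number of blocks of burst $s$ that are active at $t$. For $u\ge1$ we have $\Pr[X_s\ge u]\le p2^{-(i_s+u-1)}$. Fix a resource $r$, and let $X_{s,r}$ equal $X_s$ if $r_s=r$ and $0$ otherwise. Then
\begin{align*}
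\E\big[(3/2)^{X_{s,r}}\big]&=1+\frac1d\sum_{u\ge1}\frac12\Big(\frac32\Big)^{u-1}\Pr[X_s\ge u]\\
&\le1+\frac{p2^{-i_s}}{2d}\sum_{u\ge1}\Big(\frac34\Big)^{u-1}=1+\frac{2p2^{-i_s}}d .
\end{align*}
Let $Y_r=\sum_sX_{s,r}$. The bursts are independent, so $\E[(3/2)^{Y_r}]\le\exp(2pK/d)$. By Jensen's inequality,
\[
\E\big[\max_rY_r\big]\le\frac{\ln\sum_r\E[(3/2)^{Y_r}]}{\ln(3/2)}\le\frac52\Big(\ln d+\frac{2pK}d\Big).
\]
A block has demand $m$, and the background has demand at most $a+\delta\le2a$. By \eqref{eq:params},
\[
\E[h(t)]\le2a+\tfrac52(a+2a)\le10a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{l:cover} and~\ref{lem:load}, $\E[\OPT]\le2n(40a+1)\le82an$. A randomized algorithm is a distribution over deterministic ones, so Lemma~\ref{lem:online} applies to it as well. If it is $c$-competitive, then $aRn/6\le c\cdot82an$, and so $c\ge R/492$.
\end{proof}

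Playing independent copies of the instance one after another shows that an additive constant in the definition of competitiveness would not help.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $a=1$. The second claim is immediate from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

For the first claim, suppose that $\log\mu\ge d\log^2(2d)$. We check that $d(\log\log\mu)^2=O(\log\mu)$. If $\log\mu\ge d^2$, this follows from $d\le\sqrt{\log\mu}$. Otherwise it follows from $\log\log\mu\le2\log d$ and the assumption. Consequently $d\le\sqrt{d\log\mu}=O(\log\mu/\log\log\mu)$, and both theorems give $\Theta(\sqrt{d\log\mu})$.
\end{proof}

In the remaining range, $\log\log\mu=O(\log(2d))$. The larger of $d/\log^2(2d)$ and $\log\mu/\log\log\mu$ is at least their geometric mean, which is $\Omega(\sqrt{d\log\mu}/\log^{3/2}(2d))$. Theorem~\ref{thm:lower} and the static lower bound of \cite{BCEL21} therefore match $O(d+\sqrt{d\log\mu})$ within a factor $O(\log^2d)$, as stated in the introduction.

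\section{Conclusion}

For a wide range of lifetimes, having $d$ resources multiplies the competitive ratio of clairvoyant VM allocation by $\Theta(\sqrt d)$. For small demands, we determined the ratio in terms of the number of resources, the range of lifetimes and the size of the system. Two directions remain. One is the polylogarithmic gap for large demands when $\log\mu<d\log^2(2d)$. The other is to extend the bounds to lifetimes that are predicted with errors.

\begin{thebibliography}{99}

\bibitem{AB03} M.~Alicherry and R.~Bhatia. Line system design and a generalized coloring problem. In \emph{ESA}, 2003.

\bibitem{AAFPW97} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{Journal of the ACM}, 44(3), 1997.

\bibitem{ACFR16} Y.~Azar, I.~R. Cohen, A.~Fiat, and A.~Roytman. Packing small vectors. In \emph{SODA}, 2016.

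\bibitem{ACKS13} Y.~Azar, I.~R. Cohen, S.~Kamara, and B.~Shepherd. Tight bounds for online vector bin packing. In \emph{STOC}, 2013.

\bibitem{ADS26} Y.~Azar, R.~Das, and H.~Sun. Multidimensional resource scheduling with small demands. arXiv:2609.39349, 2026.

\bibitem{AV17} Y.~Azar and D.~Vainstein. Tight bounds for clairvoyant dynamic bin packing. In \emph{SPAA}, 2017.

\bibitem{BCEL21} J.~Balogh, I.~R. Cohen, L.~Epstein, and A.~Levin. Truly asymptotic lower bounds for online vector bin packing. In \emph{APPROX/RANDOM}, 2021.

\bibitem{BFMMN20} N.~Buchbinder, Y.~Fairstein, K.~Mellou, I.~Menache, and J.~Naor. Online virtual machine allocation with predictions. arXiv preprint, November 2020.

\bibitem{GGJY76} M.~R. Garey, R.~L. Graham, D.~S. Johnson, and A.~C. Yao. Resource constrained scheduling as generalized bin packing. \emph{Journal of Combinatorial Theory, Series A}, 21(3), 1976.

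\bibitem{KR05} V.~Kumar and A.~Rudra. Approximation algorithms for wavelength assignment. In \emph{FSTTCS}, 2005.

\bibitem{LT26} Z.~Y. Lee and X.~Tang. Evaluation of dynamic vector bin packing for virtual machine placement. arXiv:2602.14704, 2026.

\bibitem{LTC14} Y.~Li, X.~Tang, and W.~Cai. On dynamic bin packing for resource allocation in the cloud. In \emph{SPAA}, 2014.

\bibitem{MAMR23} A.~Murhekar, D.~Arbour, T.~Mai, and A.~B. Rao. Dynamic vector bin packing for online resource allocation in the cloud. In \emph{SPAA} (brief announcement), 2023.

\bibitem{RT16} R.~Ren and X.~Tang. Clairvoyant dynamic bin packing for job scheduling with minimum server usage time. In \emph{SPAA}, 2016.

\end{thebibliography}

\appendix

\section{Basic Packing Algorithms}\label{app:static}

First-Fit puts each item in the bin of lowest index in which it fits. We use two standard facts about it.

\begin{lemma}\label{lem:ff}
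First-Fit has the following guarantees.
\begin{enumerate}
\item On vectors that never depart, it uses at most $2S+1$ bins, where $S$ is the sum of all entries of all the vectors.
\item On scalar items of size at most $\frac12$ that may depart, it uses at most $2Q+1$ bins, where $Q$ bounds the total size present at any time.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Proof of (1):} Take any two used bins. The first item of the later bin did not fit in the earlier one, so the entries in the two bins sum to more than $1$. Hence at most one bin has entries summing to $\frac12$ or less.

{\bf Proof of (2):} If an item is put in bin $y$, then each of the bins $1,\dots,y-1$ holds more than $\frac12$ at that moment. So $y-1\le2Q$.
\end{proof}

A constant ratio for small static vectors is due to Azar, Cohen, Fiat and Roytman \cite{ACFR16}. We need a bound in terms of the load with no additive term, so we include a short proof. It uses the exponential potential familiar from online load balancing \cite{AAFPW97}.

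\begin{lemma}\label{lem:static}
Let $D\ge2$. There is a deterministic online algorithm that packs $D$-dimensional vectors with entries at most $1/(4\ln D)$ into at most $48\max\{1,L\}$ bins, where $L$ is the largest coordinate of their sum.
\end{lemma}

\begin{proof}
Let $\lambda=4\ln D\ge1$. When an item arrives, let $L'$ be the largest coordinate of the sum of all items so far, including it. Label the item with the least power of two $m\ge4\max\{1,L'\}$. All labels are less than $8\max\{1,L\}$, so the distinct labels sum to less than $16\max\{1,L\}$. It suffices to pack the items with label $m$ into $3m$ bins.

We distribute these items over $m$ \emph{piles}, and pack each pile by First-Fit. Let $x_{j,k}$ be the load of pile $j$ in coordinate $k$, and let $X_k=\sum_jx_{j,k}$. By the choice of labels, $X_k\le m/4$ at all times. Each item is added to the pile that minimizes the resulting value of
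\[
\Phi=\sum_{j=1}^m\sum_{k=1}^D\exp\big(\lambda x_{j,k}-2\lambda X_k/m\big).
\]

Suppose an item $w$ went to a uniformly random pile. In expectation, the term $(j,k)$ would be multiplied by
\[
\Big(1+\frac{e^{\lambda w_k}-1}m\Big)e^{-2\lambda w_k/m}\le1,
\]
because $\lambda w_k\le1$ and $e^y-1\le2y$ on $[0,1]$. So the best choice does not increase $\Phi$, and $\Phi\le mD$ throughout. It follows that
\[
\sum_{j,k}e^{\lambda x_{j,k}}\le e^{\lambda/2}\,mD .
\]

Let $y_j=\max_kx_{j,k}$ at the end. If $y_j\le1$, then pile $j$ uses at most one bin. Otherwise $y_j\le e^{\lambda(y_j-1)}$, and by Lemma~\ref{lem:ff}(1) the pile uses at most $1+2De^{\lambda(y_j-1)}$ bins. The total number of bins is therefore at most
\[
m+2De^{-\lambda}\sum_{j,k}e^{\lambda x_{j,k}}\le m+2mD^2e^{-\lambda/2}=3m .\qedhere
\]
\end{proof}

\end{document}
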